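\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ess}{\mathrm{ess}}

\begin{document}

\title[The Haseman operator with an arbitrary shift]
{Fredholmness of the Haseman Operator\\
with an Arbitrary Shift\\
and Conformal Welding of Carleson Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\alpha$ be an orientation-preserving homeomorphism of the unit circle,
absolutely continuous together with its inverse, and let
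$U_\alpha\varphi=(\alpha')^{1/p}\varphi\circ\alpha$, where $1<p<\infty$.
We prove that the singular integral operator
\[
aU_\alpha P_++bP_-
\]
with bounded measurable matrix coefficients is Fredholm on $L^p$ if and only
if $\alpha$ is the welding homeomorphism of a Carleson curve and the
corresponding operator without shift on that curve is Fredholm. The existence
of a welding is not assumed. We characterize the welding homeomorphisms of
Carleson curves, and those of rectifiable curves, by means of one explicit
integral operator. On the line, the Carleson condition holds whenever
$\sup\alpha'\le 13\inf\alpha'$. It also appears as a new, third, Fredholm
condition for the operator $(aI-bU_\alpha)P_++(cI-dU_\alpha)P_-$ when a slowly
oscillating shift is changed arbitrarily on a short interval.
\end{abstract}

\maketitle

\section{Introduction}
A bounded linear operator $A$ between Banach spaces is \textit{Fredholm} if
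its kernel and cokernel have finite dimensions. These are the \textit{defect
numbers} of $A$, and their difference is $\Ind A$. We write $A\simeq B$ if
$A-B$ is compact, and $\|A\|_\ess$ for the distance from $A$ to the compact
operators. Two operators are \textit{equivalent} if they differ by invertible
left and right factors.

Fix $p\in(1,\infty)$ and put $q=p/(p-1)$. Let $\mT$ be the unit circle with
arc length measure, and let $\mD_+$ and $\mD_-$ be its interior and its
exterior on the Riemann sphere. By a \textit{shift} we mean any
orientation-preserving homeomorphism $\alpha$ of $\mT$ such that $\alpha$ and
$\alpha^{-1}$ are absolutely continuous. We write
$\alpha(e^{i\theta})=e^{i\vartheta(\theta)}$ with $\vartheta$ continuous, and
take powers of $\alpha'=d\alpha/dt$ with the continuous argument
$\arg\alpha'(e^{i\theta})=\vartheta(\theta)-\theta$. Put
\[
U_\alpha\varphi:=(\alpha')^{1/p}(\varphi\circ\alpha),\qquad
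(S\varphi)(t):=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\mT
\frac{\varphi(\tau)}{\tau-t}\,d\tau,\qquad P_\pm:=\frac{I\pm S}2 .
\]
Then $U_\alpha$ is an invertible isometry of $L^p(\mT)$. For bounded
measurable $n\times n$ matrix functions $a,b$, the \textit{Haseman operator}
\begin{equation}\label{eq:N}
N:=aU_\alpha P_++bP_-
\end{equation}
acts on the space $L^p_n(\mT)$ of vector functions. If $\log\alpha'$ is
bounded, then $(\alpha')^{1/p}$ can be absorbed in $a$, so the usual shift
operator $\varphi\mapsto\varphi\circ\alpha$ is covered as well.

The operator \eqref{eq:N} goes back to Haseman's dissertation of 1907. For
shifts with a H\"older continuous derivative, its theory is due to Kveselava,
Vekua, Mandzhavidze, Khvedelidze, Simonenko, and others; see the books of
Kravchenko and Litvinchuk \cite{KL94} and Litvinchuk \cite{L00}. Its main tool,
conformal welding, removes the shift at the price of changing the contour.
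For open and non-smooth contours see \cite{K93,AKL96,P10}. A.~Karlovich,
Yu.~Karlovich, and Lebre \cite{KKL11a,KKL11b,KKL14,KKL17} obtained Fredholm
criteria and index formulas, also for more general operators, when $\alpha'$
has slowly oscillating discontinuities. In harmonic analysis, David \cite{D82}
proved that welding produces a chord-arc curve if $\log\alpha'$ is small in
$BMO$. On the other hand, Semmes \cite{S86} and Bishop \cite{B88} found
bi-Lipschitz shifts for which it produces a non-rectifiable curve (see also
\cite{B90}). Descriptions of chord-arc curves and their weldings in terms of
$BMO$ spaces are the subject of recent papers by Liu \cite{Liu26} and by Liu
and Shen \cite{LS26}.

For operators without shift, the exact class of admissible contours is known:
by David's theorem \cite{D84}, it is the class of Carleson curves. Here we
find the exact class of admissible shifts for the operator \eqref{eq:N}. We
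assume neither smoothness nor quasisymmetry, nor that a welding exists. The
welding is constructed from the Fredholm property.

We need some definitions. A \textit{welding} of $\alpha$ is a pair of conformal
maps $f_\pm$ of $\mD_\pm$ onto the two complementary domains of a Jordan curve
$\Gamma$ on the sphere such that
\[
f_+\circ\alpha=f_-\quad\text{on }\mT .
\]
It is \textit{normalized} if $f_-(z)=z+O(1)$ at infinity. Let $|\cdot|$ denote
length. The curve $\Gamma$ is a \textit{Carleson curve} if
$|\Gamma\cap B|\le Cr$ for every $r>0$ and every disk $B\subset\mC$ of radius
$r$. This property is invariant under M\"obius maps. We call $\alpha$ a
\textit{Carleson shift} if it has a welding whose curve is a Carleson curve.
Such curves may have cusps, so Carleson shifts need not be quasisymmetric.

Our first result describes these shifts without reference to conformal maps.
For $p=2$ put
\[
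K_\alpha:=U_\alpha P_+U_\alpha^{-1}-P_+ .
\]
This is a difference of two orthogonal projections on $L^2(\mT)$, so
$\|K_\alpha\|\le1$. Off the diagonal its kernel is
\[
\frac1{2\pi i}\left(
\frac{\sqrt{\alpha'(t)}\sqrt{\alpha'(\tau)}}{\alpha(\tau)-\alpha(t)}
-\frac1{\tau-t}\right).
\]
Let $\one$ be the constant function $1$.

\begin{thm}\label{th:welding}
Let $\alpha$ be a shift.
\begin{enumerate}
\item[(a)] The shift $\alpha$ has a welding with a rectifiable curve if and
only if $\sum_j\|K_\alpha^j\one\|_2^2<\infty$. In that case a normalized
welding satisfies
\[
f_-'=\Big(\sum_{j=0}^\infty K_\alpha^j\one\Big)^2,\qquad
|\Gamma|=\sum_{j=0}^\infty\|K_\alpha^j\one\|_2^2 .
\]
\item[(b)] The shift $\alpha$ is a Carleson shift if and only if
$\|K_\alpha\|<1$, and also if and only if $\|K_\alpha\|_\ess<1$.
\end{enumerate}
\end{thm}

For a bounded Carleson curve $\Gamma$, let $S_\Gamma$ be its Cauchy singular
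integral operator and $P_\Gamma^\pm=(I\pm S_\Gamma)/2$. The following theorem
is the main result.

\begin{thm}\label{th:main}
Let $\alpha$ be a shift and $a,b\in L^\infty_{n\times n}(\mT)$. The operator
\eqref{eq:N} is Fredholm on $L^p_n(\mT)$ if and only if
\begin{enumerate}
\item[(i)] $\alpha$ is a Carleson shift, and
\item[(ii)] for a normalized welding of $\alpha$, the operator
\[
N_\Gamma:=(a\circ f_-^{-1})P_\Gamma^++(b\circ f_-^{-1})P_\Gamma^-
\]
is Fredholm on $L^p_n(\Gamma)$.
\end{enumerate}
If {\rm(i)} holds, then $N$ and $N_\Gamma$ are equivalent, and so have the same
defect numbers.
\end{thm}

The new part is the necessity of (i). If $\|K_\alpha\|=1$, then no choice of
$p$, $n$, $a$, $b$ makes $N$ Fredholm. If $\|K_\alpha\|<1$, then the theory of
B\"ottcher and Karlovich \cite{BK97} applies to $N$, including the
factorization criterion for measurable coefficients and the explicit criterion
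for piecewise continuous ones. For example, if $a,b$ are continuous scalar
functions, then $N$ is Fredholm exactly when $\|K_\alpha\|<1$ and $ab$ has no
zeros. Its defect numbers are then $\max\{\kappa,0\}$ and $\max\{-\kappa,0\}$,
where $\kappa$ is the winding number of $b/a$.

A shift of $\mR$ or of $\mR_+=(0,\infty)$ is an increasing homeomorphism that
is locally absolutely continuous together with its inverse. The operators
$U_\alpha$, $S$, $P_\pm$ are defined as before. We extend a shift of $\mR_+$
by the identity to $\mR$, and carry a shift of $\mR$ to $\mT$ by the Cayley
transform. This defines Carleson shifts of $\mR$ and $\mR_+$.
Theorem~\ref{th:main} passes to these contours and to weighted spaces
(Section~\ref{sec:transfer}). For an interval $J$ put
$M(\alpha,J):=\operatorname{ess\,sup}_J\alpha'/\operatorname{ess\,inf}_J\alpha'$.

\begin{thm}\label{th:classes}
\begin{enumerate}
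\item[(a)] Every shift of $\mR$ with $M(\alpha,\mR)\le13$ is a Carleson shift.
\item[(b)] Let $\alpha$ be a shift of $\mR$ with $\log\alpha'\in L^\infty(\mR)$.
Suppose there are a finite set $E$ and $\delta>0$ such that $M(\alpha,J)\le13$
whenever $|J|\le\delta\dist(J,E)$. Then $\alpha$ is a Carleson shift.
\item[(c)] There is a non-Carleson shift of $\mR_+$, without fixed points in
$\mR_+$, for which $\log\alpha'$ is bounded and continuous. There is also a
non-Carleson shift with bounded $\log\alpha'$ that equals the identity outside
any prescribed interval.
\end{enumerate}
\end{thm}

Part (b) covers every shift of $\mR_+$ for which $\log\alpha'$ is a bounded
uniformly continuous function of $\log t$. This includes all slowly oscillating
shifts, and also shifts such as the one with $\alpha'(t)=2+\sin\log t$. By part
(c), continuity alone is not enough.

Finally, we turn to the operator of \cite{KKL11a}. Let $SO(\mR_+)$ consist of
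the bounded continuous functions on $\mR_+$ whose oscillation on $[r,2r]$ tends
to zero as $r\to0$ and as $r\to\infty$. Let $SOS(\mR_+)$ consist of the shifts
of $\mR_+$ that have no fixed points in $\mR_+$ and satisfy
$\log\alpha'\in SO(\mR_+)$. A pair $(a,b)$ of functions in $SO(\mR_+)$ has
\textit{type} $0$ if
\[
\inf_{\mR_+}|a|>0,\qquad
\liminf_{t\to s}\big(|a(t)|-|b(t)|\big)>0\quad(s=0,\infty),
\]
and \textit{type} $1$ if $(b,a)$ has type $0$. For a shift $\beta$ of $\mR_+$
put
\[
N_\beta:=(aI-bU_\beta)P_++(cI-dU_\beta)P_- .
\]

\begin{thm}\label{th:four}
Let $a,b,c,d\in SO(\mR_+)$, $\alpha\in SOS(\mR_+)$, and
$\omega(t)=\log[\alpha(t)/t]$. Let $\beta$ be any shift of $\mR_+$ that
coincides with $\alpha$ outside a compact interval $J\subset\mR_+$ such that
$\alpha(J)\cap J=\emptyset$. Then $N_\beta$ is Fredholm on $L^p(\mR_+)$ if and
only if the following three conditions hold:
\begin{enumerate}
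\item[(i)] each of the pairs $(a,b)$ and $(c,d)$ has type $0$ or type $1$;
\item[(ii)] for every partial limit $(a_0,b_0,c_0,d_0,\omega_0)$ of
$(a,b,c,d,\omega)$ at $0$ or $\infty$ and every $x\in\mR$,
\begin{equation}\label{eq:symbol}
(a_0-b_0e^{i\omega_0x})\frac{1+s_p(x)}2+
(c_0-d_0e^{i\omega_0x})\frac{1-s_p(x)}2\ne0,
\end{equation}
where $s_p(x)=\coth[\pi(x+i/p)]$;
\item[(iii)] if the two pairs have different types, then
$\beta\circ\alpha^{-1}$ is a Carleson shift.
\end{enumerate}
In that case $\Ind N_\beta=\Ind N_\alpha$.
\end{thm}

For $\beta=\alpha$ this is the criterion of \cite{KKL11a,KKL11b}, and
$\Ind N_\alpha$ is computed in \cite{KKL17}. Condition (iii) can fail even for
bi-Lipschitz shifts $\beta$, by Theorem~\ref{th:classes}(c).

The plan of the paper is the following. Section~\ref{sec:welding} shows how a
differential with one double pole gives rise to a welding.
Section~\ref{sec:Carleson} recalls two facts on Carleson curves. In
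Section~\ref{sec:necessity} we obtain such differentials as products of
solutions of the Haseman problem and of the transposed problem. The coefficients
cancel in the product, and H\"older's inequality bounds the lengths of all
M\"obius images of the curve. Theorems~\ref{th:main} and~\ref{th:welding} are
deduced in Section~\ref{sec:criterion}. Sections~\ref{sec:bounded}
and~\ref{sec:four} contain the proofs of Theorems~\ref{th:classes}
and~\ref{th:four}.

We do not claim that the constant $13$ is best possible, and we have no
criterion for $N_\beta$ when $\beta$ is irregular on the whole half-line.

\section{Conformal welding}\label{sec:welding}
\subsection{Hardy classes}
Put $H^p_\pm=P_\pm L^p(\mT)$. Functions in $H^p_\pm$ are holomorphic in
$\mD_\pm$, and those in $H^p_-$ vanish at infinity. We use the following
classical facts \cite[Chaps.~2, 3]{Du70}. A nonzero function of a Hardy class
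is nonzero almost everywhere on $\mT$. A primitive of a function of class $H^1$
is continuous in the closed disk and absolutely continuous on $\mT$, and its
derivative along $\mT$ is the boundary function. A conformal map onto a domain
bounded by a rectifiable Jordan curve has its derivative in $H^1$.

\subsection{Construction of a welding}
For smooth shifts, the use of the argument principle in the next lemma is
classical; see \cite{L00}.

\begin{lem}\label{le:gluing}
Let $\alpha$ be a shift. Let each of $\eta_\pm$ be the sum of a function of
class $H^1$ in $\mD_\pm$ and a rational function without poles on $\mT$.
Suppose that the differentials $\eta_\pm(t)\,dt$ on $\mD_\pm$ have, together,
exactly one pole, that this pole has order two, and that
\begin{equation}\label{eq:glue}
\alpha'(\eta_+\circ\alpha)=\eta_-\quad\text{a.e. on }\mT .
\end{equation}
Then suitable primitives $F_\pm$ of $\eta_\pm$ form a welding of $\alpha$,
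whose curve is bounded and has length $\|\eta_-\|_1$. Every welding of $\alpha$
is obtained from this one by a M\"obius map.
\end{lem}

\begin{proof}
By \eqref{eq:glue}, $\int_\mT\eta_+dt=\int_\mT\eta_-dt$. One of these integrals
is zero, so the residue at the pole is zero. Hence the primitives $F_\pm$ are
single-valued and have, together, one simple pole. The functions
$F_+\circ\alpha$ and $F_-$ are absolutely continuous on $\mT$ and have the same
derivative, so we may assume that they are equal. Neither is constant on an
arc, since the function with the pole is not. Thus both $F_\pm$ are open maps
on $\mD_\pm$. The set $\Gamma=F_-(\mT)$ has finite length and hence no interior
points.

Let $\zeta\in\mC\setminus\Gamma$. Since $\alpha$ preserves orientation,
$F_+-\zeta$ and $F_--\zeta$ have the same winding number on $\mT$. By the
argument principle, $\zeta$ has exactly one preimage in $\mD_+\cup\mD_-$. The
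set of points with two distinct preimages is open, so it is empty. Therefore
$F_\pm$ are conformal maps onto disjoint domains $\Omega_\pm$, and
$\partial\Omega_+=\partial\Omega_-=\Gamma$.

Suppose that $F_+(s)=F_+(t)=\zeta_0$ for distinct $s,t\in\mT$. The image of the
chord $[s,t]$ is a Jordan curve $L\subset\Omega_+\cup\{\zeta_0\}$ on the
sphere. The domain $\Omega_-$ lies on one side of $L$. The other side $D$ is
disjoint from $\overline{\Omega}_-$, and hence from $\Gamma$. As $D$ meets
$\Omega_+$, it contains the image of one of the two components of
$\mD_+\setminus[s,t]$. The arc of $\mT$ bounding this component is mapped into
$\overline D\cap\Gamma=\{\zeta_0\}$, which is impossible. So $\Gamma$ is a
Jordan curve, of length $\|\eta_-\|_1$.

If $f_\pm$ is another welding, then the maps $f_\pm\circ F_\pm^{-1}$ define a
homeomorphism of the sphere that is conformal off the rectifiable curve
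$\Gamma$. By Painlev\'e's theorem it is a M\"obius map.
\end{proof}

\subsection{Arguments of the derivatives}
We will extract roots of $f_\pm'$, and must know that the branches agree on the
two sides of the curve. The proof uses Hopf's secant argument for the rotation
of the tangent.

\begin{lem}\label{le:arg}
Let $f_\pm$ be a normalized welding of a shift $\alpha$ with a rectifiable
curve, and let $\arg f_-'(\infty)=0$. For a suitable continuous branch of
$\arg f_+'$ in $\mD_+$,
\[
(\arg f_+')\circ\alpha+\arg\alpha'=\arg f_-'\quad\text{a.e. on }\mT .
\]
Consequently, $U_\alpha(f_+')^{1/p}=(f_-')^{1/p}$.
\end{lem}

\begin{proof}
For almost every $t\in\mT$, the radial limits $f_+'(\alpha(t))$ and $f_-'(t)$
are finite and nonzero, and $f_+'(\alpha(t))\alpha'(t)=f_-'(t)$. Fix such a $t$
and $R>1$. Follow the arc $f_+(r\alpha(t))$, $0\le r\le1$, and then the arc
$f_-(rt)$, $1\le r\le R$. Their tangent directions agree at the junction,
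because $t\alpha'(t)/\alpha(t)>0$. We obtain a simple arc whose arc length
parametrization $c:[0,\ell]\to\mC$ is of class $C^1$.

The function $\arg(c(s')-c(s))$ has a continuous branch $\Theta(s,s')$ on the
triangle $0\le s\le s'\le\ell$, equal on the diagonal to an argument of $c'$.
Let $\theta_\pm$ be continuous arguments of the zero-free functions
$(f_\pm(z)-f_+(0))/z$ on $\overline{\mD}_\pm$. Then
\begin{align*}
\Theta(\ell,\ell)-\Theta(0,0)
&=\arg f_+'(\alpha(t))-\arg f_+'(0)+\arg f_-'(Rt)-\arg f_-'(t),\\
\Theta(0,\ell)-\Theta(0,0)
&=\theta_+(\alpha(t))-\theta_+(0)+\theta_-(Rt)-\theta_-(t).
\end{align*}
Since $f_-'(\infty)=1$, the direction of $c(\ell)-c(s)$ tends to $t$ as
$R\to\infty$, uniformly in $s$. Hence $\Theta(\ell,\ell)-\Theta(0,\ell)\to0$,
and
\[
(\arg f_+')\circ\alpha-\arg f_-'=\theta_+\circ\alpha-\theta_-+\mathrm{const}
\quad\text{a.e.}
\]
Thus $(\arg f_+')\circ\alpha+\arg\alpha'-\arg f_-'$ coincides almost everywhere
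with a continuous function. Its values lie in $2\pi\mZ$, so it is constant.
\end{proof}

\section{Carleson curves}\label{sec:Carleson}
\subsection{The Cauchy projections}
Let $f_\pm$ be a normalized welding with a rectifiable curve $\Gamma$. Let
$E^p_+$ be the Smirnov class of the interior of $\Gamma$, and let $E^p_-$
consist of the functions in the Smirnov class of the exterior that vanish at
infinity. The invertible isometries
\[
V_\pm:L^p(\Gamma)\to L^p(\mT),\qquad V_\pm g:=(f_\pm')^{1/p}(g\circ f_\pm),
\]
map $E^p_\pm$ onto $H^p_\pm$ \cite[Chap.~10]{Du70}. By Lemma~\ref{le:arg},
\begin{equation}\label{eq:UV}
U_\alpha V_+=V_- .
\end{equation}

\begin{thm}[David {\cite{D84}}; see also {\cite[Chaps.~4--6]{BK97}}]
\label{th:David}
If $\Gamma$ is a bounded Carleson Jordan curve, then $P_\Gamma^\pm$ are bounded
complementary projections of $L^p(\Gamma)$ onto $E^p_\pm$.
\end{thm}

The description of the ranges follows from the boundedness. Indeed,
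$P_\Gamma^\pm$ fixes $E^p_\pm$ by Cauchy's formula, and it maps the dense set
of rational functions with poles off $\Gamma$ into $E^p_\pm$.

\subsection{Meyer's test}
The next lemma is due to Y.~Meyer (see \cite{D84,Z85}). We include a proof
because we need control of the constant.

\begin{lem}\label{le:Meyer}
Let $\Gamma$ be a Jordan curve on the sphere, locally rectifiable in $\mC$, and
let $d(w)=\dist(w,\Gamma)$. If
\begin{equation}\label{eq:Meyer}
\int_\Gamma\frac{|d\zeta|}{|\zeta-w|^2}\le\frac C{d(w)}
\quad\text{for all }w\in\mC\setminus\Gamma,
\end{equation}
then $\Gamma$ is a Carleson curve, with a constant depending only on $C$.
\end{lem}

\begin{proof}
Let $w\notin\Gamma$, $d=d(w)$, and $R\ge12$. Suppose that $d(w')<2d$ whenever
$|w'-w|\le Rd$. Then $\diam\Gamma>6d$. The open disks of radius $3d$ centered at
$w+6dm$, where $m\in\mZ+i\mZ$ and $|m|\le R/6$, are disjoint, and each contains
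a part of $\Gamma$ of length at least $d$. So \eqref{eq:Meyer} gives
$\sum_{|m|\le R/6}(6|m|+3)^{-2}\le C$. Fix $R=R(C)$ for which this is false. By
continuity, for each $w\notin\Gamma$ there is then a point $w'$ with
$|w'-w|\le Rd(w)$ and $d(w')=2d(w)$.

Let $\zeta_0\in\Gamma\cap\mC$ and $r>0$. Start from a point off $\Gamma$ in the
disk $B=\{|\zeta-\zeta_0|<r\}$ and repeat this step. We reach a point $w$ with
$r\le d(w)<2r$ and $|w-\zeta_0|\le(2R+1)r$. For this point \eqref{eq:Meyer}
yields $|\Gamma\cap B|\le(2R+2)^2Cr$.
\end{proof}

\section{Necessity of the Carleson condition}\label{sec:necessity}
\subsection{Reduction to an invertible operator}
Fix $\alpha$, $p$, and $n$, and let $\cH$ be the linear space of all operators
\eqref{eq:N}. We pair $L^p_n(\mT)$ with $L^q_n(\mT)$ by the bilinear form
$\langle\varphi,\psi\rangle=\int_\mT\varphi^T\psi\,dt$. Let $U_{\alpha,q}$ be
the operator $U_\alpha$ with $q$ in place of $p$. The transposes of $P_\pm$ and
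$U_\alpha$ are $P_\mp$ and $U_{\alpha,q}^{-1}$. Therefore
\begin{equation}\label{eq:transpose}
N^T\psi=P_-U_{\alpha,q}^{-1}(a^T\psi)+P_+(b^T\psi).
\end{equation}

\begin{lem}\label{le:invertible}
If $\cH$ contains a Fredholm operator, then it contains an invertible operator.
\end{lem}

\begin{proof}
Let $e(t)=\operatorname{diag}(t,1,\dots,1)$. The operator $eP_++P_-$ is Fredholm
of index $-1$. Multiplication by it from the right replaces $a$ by
$a(e\circ\alpha)$, and so is a bijection of $\cH$. Hence $\cH$ contains
Fredholm operators of index zero. Among them choose $N$ with the least
dimension of the kernel.

Suppose that $N$ is not invertible, and take nonzero $\varphi\in\ker N$ and
$\psi\in\ker N^T$. One of the functions $U_\alpha P_+\varphi$ and $P_-\varphi$
is nonzero almost everywhere. Hence there is $M\in\cH$ with
$\langle M\varphi,\psi\rangle\ne0$. The map $M_0$ from the kernel of $N$ to its
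cokernel induced by $M$ is therefore nonzero. For small $\eps$, the kernel of
$N+\eps M$ has the same dimension as the kernel of the Schur complement, which
is defined on $\ker N$ and equals $\eps M_0+O(\eps^2)$. For small $\eps\ne0$
this dimension is less than $\dim\ker N$, a contradiction.
\end{proof}

\subsection{Key lemma}
Multiplying solutions of a problem and of its transpose is the idea behind the
Coburn--Simonenko theorem. For half-order differentials it appears in the work
of Hawley and Schiffer \cite{HS66}. We apply it to solutions with a movable
pole.

\begin{lem}\label{le:key}
If the operator \eqref{eq:N} is invertible, then $\alpha$ has a welding, and
the curve of every welding of $\alpha$ is a Carleson curve. The Carleson
constant is bounded in terms of $p$, $n$, $\|a\|_\infty$, $\|b\|_\infty$, and
$\|N^{-1}\|$.
\end{lem}

\begin{proof}
Constants $C$ below depend only on these quantities. Fix
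$z\in\mC\setminus\mT$. Let $k_z(t)=(t-z)^{-1}$, and let $e_1$ be the first
basis vector of $\mC^n$. Put $(g_+,g_-)=(k_ze_1,0)$ if $z\in\mD_+$, and
$(g_+,g_-)=(0,k_ze_1)$ if $z\in\mD_-$.

\medskip\noindent
\textbf{1. Two solutions with a pole at $z$.}
Define
\[
\varphi_\pm:=g_\pm-P_\pm N^{-1}(aU_\alpha g_++bg_-).
\]
The entries of $\varphi_\pm-g_\pm$ lie in $H^p_\pm$, and
\begin{equation}\label{eq:phi}
aU_\alpha\varphi_++b\varphi_-=0,\qquad\|\varphi_\pm\|_p\le C\|k_z\|_p .
\end{equation}
Next put
\[
\psi:=(N^T)^{-1}(P_-g_+-P_+g_-),\qquad
\psi_+:=U_{\alpha,q}^{-1}(a^T\psi),\qquad\psi_-:=-b^T\psi .
\]
By \eqref{eq:transpose}, $P_-\psi_+-P_+\psi_-=P_-g_+-P_+g_-$. So the entries of
$\psi_\pm-g_\pm$ lie in $H^q_\pm$. Also $\|\psi_\pm\|_q\le C\|k_z\|_q$.

\medskip\noindent
\textbf{2. Their product.}
Let $\eta_\pm=\varphi_\pm^T\psi_\pm$. From \eqref{eq:phi} we get
\[
\alpha'(\eta_+\circ\alpha)=(U_\alpha\varphi_+)^TU_{\alpha,q}\psi_+
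=(aU_\alpha\varphi_+)^T\psi=-(b\varphi_-)^T\psi=\eta_- .
\]
Each $\eta_\pm$ is a function of class $H^1$ plus a rational function. The only
pole is at $z$, with leading term $(t-z)^{-2}$. Moreover
$\eta_-(t)=O(t^{-2})$ at infinity, so $\eta_-dt$ is regular there. By
Lemma~\ref{le:gluing}, $\alpha$ has a welding $F_\pm$ with principal part
$-(t-z)^{-1}$ at $z$. Its curve $\Gamma_z$ satisfies
\begin{equation}\label{eq:length}
|\Gamma_z|=\|\eta_-\|_1\le C\|k_z\|_p\|k_z\|_q\le\frac C{\big|1-|z|^2\big|}.
\end{equation}
For $|z|<1$, the last inequality follows from $\|k_z\|_p\le C(1-|z|)^{-1/q}$
and $\|k_z\|_q\le C(1-|z|)^{-1/p}$. For $|z|>1$, use in addition that
$|k_z|=|z|^{-1}|k_{1/\bar z}|$ on $\mT$.

\medskip\noindent
\textbf{3. Moving the pole.}
Fix any welding of $\alpha$, with curve $\Gamma$, and write $f$ for $f_\pm$ on
$\mD_\pm$. Suppose that $w=f(z)$ is finite. By the uniqueness in
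Lemma~\ref{le:gluing} and a comparison of principal parts,
\[
F_\pm=-\frac{f'(z)}{f_\pm-w}+\mathrm{const}.
\]
Hence $\Gamma$ is locally rectifiable, and \eqref{eq:length} becomes
\[
\int_\Gamma\frac{|d\zeta|}{|\zeta-w|^2}\le
\frac C{|f'(z)|\,\big|1-|z|^2\big|}.
\]
Apply the Schwarz lemma to $f^{-1}$, or to $1/f^{-1}$, on the disk with center
$w$ and radius $d(w)$. It gives $d(w)\le|f'(z)|\,\big|1-|z|^2\big|$. This
proves \eqref{eq:Meyer} for all $w\in\mC\setminus\Gamma$ except possibly
$f(\infty)$, and that point is included by continuity. Lemma~\ref{le:Meyer}
completes the proof.
\end{proof}

\section{The Fredholm criterion}\label{sec:criterion}
\subsection{Proof of Theorem~\ref{th:main}}
If $N$ is Fredholm, then (i) holds by Lemmas~\ref{le:invertible}
and~\ref{le:key}. Now assume (i). By Theorem~\ref{th:David}, the operator
$Z=V_+^{-1}P_++V_-^{-1}P_-$ is an isomorphism of $L^p_n(\mT)$ onto
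$L^p_n(\Gamma)$, and $P_\Gamma^\pm Z=V_\pm^{-1}P_\pm$. By \eqref{eq:UV},
\[
V_-N_\Gamma Z=aV_-V_+^{-1}P_++bP_-=N .
\]
So $N$ and $N_\Gamma$ are equivalent, and the theorem follows. \qed

\subsection{Proof of Theorem~\ref{th:welding}}
Let $p=2$. Write $U=U_\alpha$, $K=K_\alpha$, and $Q=UP_+U^*$, and let $T$ be the
restriction of $P_+U$ to $H^2_+$. From $K^2P_+=P_+-P_+QP_+$ and $K^2Q=Q-QP_+Q$
we obtain
\begin{equation}\label{eq:KT}
K^2=I-TT^*,\qquad U^*K^2U=I-T^*T\qquad\text{on }H^2_+ .
\end{equation}

(a) Let $\sigma$ be the spectral measure of $TT^*$ for the vector $\one$. By
\eqref{eq:KT},
\begin{equation}\label{eq:sum}
\sum_{j\ge0}\|K^j\one\|_2^2=\sum_{j\ge0}\int_{[0,1]}(1-\lambda)^j\,d\sigma(\lambda)
=\int_{[0,1]}\frac{d\sigma(\lambda)}\lambda .
\end{equation}
This is finite if and only if $\one$ lies in the range of $(TT^*)^{1/2}$, which
is the range of $T$.

If $\alpha$ has a welding with a rectifiable curve, we may take it normalized.
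Lemma~\ref{le:arg} gives $T\sqrt{f_+'}=P_+\sqrt{f_-'}=\one$, so \eqref{eq:sum}
is finite.

Conversely, let \eqref{eq:sum} be finite. By the spectral theorem, the series
$\varphi_+=\sum_jT^*(I-TT^*)^j\one$ converges, $T\varphi_+=\one$, and
$\|\varphi_+\|_2^2$ equals \eqref{eq:sum}. For $g\in H^2_+$ we have
$UT^*g=Qg=g+Kg$. Since also $K^j\one\to0$, we get
\[
\varphi_-:=U\varphi_+=\sum_{j\ge0}K^j\one\in\one+H^2_- .
\]
The functions $\eta_\pm=\varphi_\pm^2$ satisfy the hypotheses of
Lemma~\ref{le:gluing}, with the pole at infinity. Their primitives form a
normalized welding, and its curve has length
$\|\varphi_-\|_2^2=\|\varphi_+\|_2^2$.

(b) The operator $UP_++P_-$ is triangular with diagonal entries $T$ and $I$. If
$\alpha$ is a Carleson shift, this operator is invertible by
Theorem~\ref{th:main}, and hence so is $T$. The two terms of
$K=QP_--(I-Q)P_+$ have orthogonal initial spaces and orthogonal ranges.
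Therefore
\begin{equation}\label{eq:normK}
\|K\|^2=\max\{\|I-T^*T\|,\|I-TT^*\|\}=1-\|T^{-1}\|^{-2}<1 .
\end{equation}
Clearly $\|K\|<1$ implies $\|K\|_\ess<1$. If $\|K\|_\ess<1$, then $TT^*$ and
$T^*T$ are Fredholm by \eqref{eq:KT}. So $T$ and $UP_++P_-$ are Fredholm, and
$\alpha$ is a Carleson shift by Theorem~\ref{th:main}. \qed

\subsection{Weights, the line, and the half-line}\label{sec:transfer}
Let $w$ be a weight for which $S$ is bounded in the norm $\|w\varphi\|_p$. Let
$w_\pm$ be outer functions in $\mD_\pm$ with $|w_\pm|=w$ on $\mT$. The ranges of
$P_\pm$ in the weighted space are $w_\pm^{-1}H^p_\pm$. Suppose that
$aw/(w\circ\alpha)$ and $b$ are bounded. Then the operator \eqref{eq:N} on the
weighted space is equivalent to the operator of the same form on $L^p_n(\mT)$
with the coefficients $aw/(w_+\circ\alpha)$ and $bw/w_-$. So
Theorem~\ref{th:main} applies, and condition (i) is unchanged.

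Now let $\alpha$ be a shift of $\mR$. Put $\tau(t)=i(1+t)/(1-t)$ and
$\widetilde\alpha=\tau^{-1}\circ\alpha\circ\tau$, with $\vartheta(0)=0$. Put
also
\[
\lambda:=1-2/p,\qquad\upsilon(e^{i\theta}):=e^{i\lambda\theta}\quad(0<\theta<2\pi).
\]
The map $B\varphi=(1-t)^{-2/p}(\varphi\circ\tau)$ is a multiple of an isometry
of $L^p(\mR)$ onto $L^p(\mT)$. It carries the Hardy spaces of the upper and
lower half-planes onto $H^p_+$ and $\upsilon H^p_-$, and
$BU_\alpha B^{-1}=U_{\widetilde\alpha}$. Hence $aU_\alpha P_++bP_-$ on
$L^p_n(\mR)$ is equivalent to
\begin{equation}\label{eq:line}
(a\circ\tau)U_{\widetilde\alpha}P_++(b\circ\tau)\upsilon P_-
\end{equation}
on $L^p_n(\mT)$. For $p=2$ we have $\upsilon=1$, so the operator $K_\alpha$,
defined on $L^2(\mR)$ by the same formula as before, is unitarily equivalent to
$K_{\widetilde\alpha}$.

For an operator \eqref{eq:N} on $\mR_+$, extend $\alpha$ by the identity map
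and $a,b$ by the identity matrix. The resulting operator on $\mR$ is triangular,
with the given operator and $I$ on the diagonal. So one of the two operators is
Fredholm, or invertible, exactly when the other is.

\begin{cor}\label{co:line}
Let $\alpha$ be a shift of $\mR$ or $\mR_+$. If $\alpha$ is a Carleson shift,
then $U_\alpha P_++P_-$ and $P_++U_\alpha P_-$ are invertible on $L^p$.
Otherwise neither is Fredholm, and no operator of the form \eqref{eq:N} is
Fredholm.
\end{cor}

\begin{proof}
We have $P_++U_\alpha P_-=U_\alpha(U_{\alpha^{-1}}P_++P_-)$ and
$\|K_{\alpha^{-1}}\|=\|K_\alpha\|$. In view of \eqref{eq:line} and
Theorems~\ref{th:welding}(b) and~\ref{th:main}, it remains to show that
$P_\Gamma^++(\upsilon\circ f_-^{-1})P_\Gamma^-$ is invertible when $\Gamma$ is
a Carleson curve. Let $\zeta_0=f_-(1)$. Up to a constant factor,
$\upsilon\circ f_-^{-1}=X_+/X_-$, where
\[
X_+(\zeta)=(\zeta-\zeta_0)^\lambda,\qquad
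X_-(\zeta)=\big((\zeta-\zeta_0)/f_-^{-1}(\zeta)\big)^\lambda
\]
are outer functions inside and outside $\Gamma$, respectively. On $\Gamma$ both
have modulus $|\zeta-\zeta_0|^\lambda$. This is a Muckenhoupt weight for
$L^p(\Gamma)$, because $0<1/p+\lambda<1$. We thus have a factorization of index
zero, and Simonenko's theorem \cite[Chaps.~2, 6]{BK97} gives the bounded
inverse $(X_+P_\Gamma^++X_-P_\Gamma^-)X_+^{-1}I$, the constant factor being
absorbed in $X_+$.
\end{proof}

Together with Theorem~\ref{th:classes}(b), this shows that the operators
$U_\alpha^iP_++U_\beta^jP_-$ with $\alpha,\beta\in SOS(\mR_+)$ and $i,j\in\mZ$
are invertible. In \cite{KKL14} they were proved to be Fredholm of index zero.

\section{Shifts with bounded logarithmic derivative}\label{sec:bounded}
In this section we work on $L^2(\mR)$.

\subsection{Calder\'on's inequality with an explicit constant}
With an unspecified constant, the next lemma is Calder\'on's inequality
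\cite{C65}.

\begin{lem}\label{le:Calderon}
Let $f$ and $g$ be images of Schwartz functions under $P_+$. Define $h$ in the
closed upper half-plane by $h'=f'g-fg'$ and $h(\infty)=0$. Then
$\|h\|_1\le\sqrt6\,\|f\|_2\|g\|_2$.
\end{lem}

\begin{proof}
At infinity $f,g=O(|z|^{-1})$ and $f',g',h=O(|z|^{-2})$. Put $s=|f|^2+|g|^2$
and $e=|f'|^2+|g'|^2=\partial\bar\partial s$. Lagrange's identity gives
$|\partial s|^2+|h'|^2=se$. So for $\eps>0$ the function
$r=(s^2+2|h|^2+\eps^2)^{1/2}$ satisfies
\[
2r\,\partial\bar\partial r\le\partial\bar\partial(r^2)
=2se+2|\partial s|^2+2|h'|^2=4se\le4re .
\]
Thus $G=2s-r+\eps$ is subharmonic, and $G=O(|z|^{-2})$. Majorize $G(iy)$ by its
Poisson integral, multiply by $y$, and let $y\to\infty$. This gives
$\int_\mR G\ge0$. Letting $\eps\to0$ and using Minkowski's inequality, we get
\[
\big(\|s\|_1^2+2\|h\|_1^2\big)^{1/2}\le\int_\mR(s^2+2|h|^2)^{1/2}\le2\|s\|_1 .
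\]
Hence $\|h\|_1\le\sqrt{3/2}\,(\|f\|_2^2+\|g\|_2^2)$. It remains to replace
$f,g$ by $cf,g/c$ and to minimize over $c>0$.
\end{proof}

\subsection{An estimate for the norm of $K_\alpha$}
The norm $\|K_\alpha\|$ does not change when $\alpha$ is composed on either
side with an increasing affine map. Suppose further that the functions
$\log\alpha_j'$ are uniformly bounded and tend to $\log\alpha'$ almost
everywhere. After the normalization $\alpha_j(0)=\alpha(0)$, the unitary
operators $U_{\alpha_j}$ converge strongly to $U_\alpha$. Therefore
\begin{equation}\label{eq:lsc}
\|K_\alpha\|\le\liminf_{j\to\infty}\|K_{\alpha_j}\| .
\end{equation}
The following proof uses a deformation in the manner of \cite{C77}.

\begin{lem}\label{le:norm}
If $\theta:=\frac{\sqrt6}2\|\log\alpha'\|_\infty<\frac\pi2$, then
$\|K_\alpha\|\le\sin\theta$.
\end{lem}

\begin{proof}
By \eqref{eq:lsc} we may assume that $u=\log\alpha'$ is smooth with compact
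support and that $\alpha(0)=0$. For $0\le s\le1$ put
\[
\alpha_s(x)=\int_0^xe^{su(y)}dy,\qquad
v_s=(\partial_s\alpha_s)\circ\alpha_s^{-1},\qquad
L_s\varphi=v_s\varphi'+\tfrac12v_s'\varphi .
\]
The function $v_s$ is bounded, $v_s'=u\circ\alpha_s^{-1}$, and $L_s$ is
skew-symmetric. Let $\varphi$ be a Schwartz function with $P_-\varphi=0$ and
$\|\varphi\|_2=1$. The Schwartz functions $\varphi_s=U_{\alpha_s}^{-1}\varphi$
satisfy $\partial_s\varphi_s=-L_s\varphi_s$.

Put $m(s)=\|P_-\varphi_s\|_2^2$, $f=P_+\varphi_s$, and
$g=\overline{P_-\varphi_s}=P_+\overline{\varphi_s}$, and let $h$ be as in
Lemma~\ref{le:Calderon}. Skew-symmetry and two integrations by parts give
\[
m'(s)=-2\operatorname{Re}\int_\mR(L_sf)g
=-\operatorname{Re}\int_\mR v_s(f'g-fg')=\operatorname{Re}\int_\mR v_s'h .
\]
By Lemma~\ref{le:Calderon}, $|m'|\le2\theta\sqrt{m(1-m)}$. So
$\arcsin\sqrt m$ has derivative at most $\theta$ wherever $0<m<1$. Since
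$m(0)=0$, we get $m(1)\le\sin^2\theta$.

Thus $\|P_-U_\alpha^{-1}P_+\|\le\sin\theta$. Complex conjugation gives the same
bound for $P_+U_\alpha^{-1}P_-$. The difference of these two operators is
$\pm U_\alpha^{-1}K_\alpha$, and its norm is the larger of their norms.
\end{proof}

\subsection{Proof of Theorem~\ref{th:classes}}
(a) After multiplying $\alpha$ by a constant, we have
$\|\log\alpha'\|_\infty\le\frac12\log13$. Since
\[
\tfrac{\sqrt6}4\log13=1.57070\ldots<1.57079\ldots=\tfrac\pi2 ,
\]
Lemma~\ref{le:norm} and Theorem~\ref{th:welding}(b) apply. By \eqref{eq:normK}
and Lemma~\ref{le:key}, the Carleson constant of every welding curve of
$\alpha$ is bounded by an absolute constant.

(b) We use the existence theorem for the Beltrami equation and the
quasisymmetry of quasiconformal maps of $\mC$ \cite[Chaps.~3, 5]{AIM09}. Let
$\rho_\alpha$ be a quasiconformal map of $\mC$ whose dilatation at $x+iy$ is
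$(\alpha'(x)-1)/(\alpha'(x)+1)$ for $y>0$ and zero for $y<0$. The map
$f_+(\alpha(x)+iy):=\rho_\alpha(x+iy)$ is conformal in the upper half-plane,
and $f_-:=\rho_\alpha$ is conformal in the lower half-plane. So
$\rho_\alpha(\mR)$ is a welding curve of $\alpha$. Constants below depend only
on $\|\log\alpha'\|_\infty$, $\delta$, and the number of points in $E$.

We claim that there is $\delta'>0$ such that
\begin{equation}\label{eq:arc}
|\rho_\alpha(J)|\le C\diam\rho_\alpha(J)
\end{equation}
whenever $|J|\le\delta'\dist(J,E)$. Let $J^*$ be concentric with $J$ and $A$
times longer, where $A$ is large. If $\delta'$ is small in terms of $A$, then
$M(\alpha,J^*)\le13$. Define a shift $\beta$ by $\beta'=\alpha'$ on $J^*$ and
$\beta'=\operatorname{ess\,inf}_{J^*}\alpha'$ elsewhere. By the proof of (a),
inequality \eqref{eq:arc} holds for $\rho_\beta$.

The two dilatations agree on the vertical strip over $J^*$, so
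$\rho_\alpha\circ\rho_\beta^{-1}$ is conformal on the image of this strip. For
a sufficiently large constant $A$, quasisymmetry shows that $\rho_\beta(J)$
lies in a disk whose double is contained in that image. Koebe's distortion
theorem now gives \eqref{eq:arc}.

If $J_0$ is any bounded interval, then $J_0\setminus E$ is a union of intervals
$J$ as above. They can be arranged in groups numbered by $k\ge0$, where the
$k$th group has at most $C$ intervals, each of length at most $2^{-k}|J_0|$. By
quasisymmetry, $\diam\rho_\alpha(J)\le C2^{-k\nu}\diam\rho_\alpha(J_0)$ in the
$k$th group, with $\nu>0$. Summing, we get \eqref{eq:arc} for $J_0$.

Finally, let $B$ be a closed disk of radius $r$, and let $J_0$ be the smallest
interval containing $\mR\cap\rho_\alpha^{-1}(B)$. Its endpoints are mapped into
$B$, so $\diam\rho_\alpha(J_0)\le Cr$ by quasisymmetry. Hence
$|\rho_\alpha(\mR)\cap B|\le Cr$.

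(c) Semmes \cite{S86} constructed a shift $\sigma$ of $\mR$ with
$\log\sigma'\in L^\infty(\mR)$ that has a welding whose curve is not locally
rectifiable (see also \cite{B88}). By Theorem~\ref{th:main} and
Lemma~\ref{le:key}, $\sigma$ is not a Carleson shift. So $\|K_\sigma\|=1$.

Choose continuous functions $w_j$ with the same bounds as $\sigma'$ that tend
to $\sigma'$ almost everywhere. Let $\ell_j$ be increasing affine maps for which
the intervals $J_j=\ell_j([-j,j])$ are disjoint. Suppose that $\log\alpha'$ is
bounded and that $\alpha'\circ\ell_j=cw_j$ on $[-j,j]$ for all $j$, with a
constant $c>0$. Then \eqref{eq:lsc} and affine invariance give
$\|K_\alpha\|\ge\|K_\sigma\|=1$, so $\alpha$ is not a Carleson shift.

For the first example, let $J_j\subset\mR_+$ tend to infinity and take $c$ with
$cw_j\ge2$. Extend $\alpha'$ to a bounded continuous function on $\mR_+$ with
$\alpha'\ge2$, and put $\alpha(0)=0$. For the second example, place all $J_j$
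in a sufficiently short part of the prescribed interval. On the rest of that
interval let $\alpha'$ be the positive constant that makes the mean of
$\alpha'$ over the interval equal to $1$. \qed

\section{Operators with binomial functional coefficients}\label{sec:four}
In this section all operators act on $L^p(\mR_+)$ unless stated otherwise, and
the data are those of Theorem~\ref{th:four}.

\subsection{The slowly oscillating case}
We quote Theorems 1.1 and 1.2, Lemmas 2.1--2.4, and Sections 4.3 and 6.2 of
\cite{KKL11a}, rewritten for the isometric operator $U_\alpha$.

\begin{thm}[\cite{KKL11a}]\label{th:KKL}
Let $a,b,c,d\in SO(\mR_+)$ and $\alpha\in SOS(\mR_+)$.
\begin{enumerate}
\item[(a)] The operator $aI-bU_\alpha$ is invertible if and only if $(a,b)$ has
type $0$ or $1$. Its inverse is then, respectively,
\[
\sum_{j\ge0}(a^{-1}bU_\alpha)^ja^{-1}I\qquad\text{or}\qquad
-\sum_{j\ge0}\big((bU_\alpha)^{-1}aI\big)^j(bU_\alpha)^{-1}.
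\]
\item[(b)] Conditions {\rm(i)} and {\rm(ii)} of Theorem~\ref{th:four} imply
that $N_\alpha$ is Fredholm.
\item[(c)] The functions $\omega$ and $a\circ\alpha^{\pm1}$ belong to
$SO(\mR_+)$. The operators $aI$ and $U_\alpha$ commute with $S$ modulo compact
operators. If $\chi$ is continuous with compact support in $\mR_+$, then
$P_+P_-\chi I\simeq0$.
\end{enumerate}
\end{thm}

The passage to $U_\alpha$ in (b) uses the following remark. Let $t_j$ tend to
$0$ or $\infty$, and let $\omega(t_j)\to\omega_0$. Since $\omega$ and $\alpha'$
oscillate slowly,
\begin{equation}\label{eq:dilation}
\alpha(t_jt)/t_j\to e^{\omega_0}t,\qquad\alpha'(t_jt)\to e^{\omega_0}
\end{equation}
locally uniformly in $t\in\mR_+$.

\subsection{Necessity of the first two conditions}
As in \cite{KKL11b}, we use limit operators. Let $A$ be Fredholm, and let $V_j$
be invertible isometries such that $V_j$ and $(V_j^{-1})^*$ tend weakly to
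zero. If $V_j^{-1}AV_j$ converges strongly, together with the adjoints, then
the limit is invertible. Indeed, there are a constant $C$ and a compact
operator $K$ with
$\|\varphi\|\le C\|V_j^{-1}AV_j\varphi\|+\|KV_j\varphi\|$. So the limit is
bounded below, and the same argument applies to its adjoint.

\begin{lem}\label{le:modulation}
Let $\sigma$ be a real measurable function on $\mR_+$ that has a finite positive
derivative almost everywhere, and let $e_\lambda=e^{i\lambda\sigma}$. As
$\lambda\to\pm\infty$, the operators $e_\lambda I$ tend to zero weakly, and
$P_\mp e_\lambda I$ tend to zero strongly.
\end{lem}

\begin{proof}
Put $\sigma(x)=x$ for $x\le0$ and work on $\mR$. By density it suffices to
consider $\varphi\in L^p(\mR)$ vanishing outside
$\{\delta\le\sigma'\le1/\delta\}$ for some $\delta>0$. Choose a Schwartz
function $k$ such that $\widehat k(\xi)=\int k(y)e^{-i\xi y}dy$ has compact
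support in $\mR_+$ and equals $1$ on $[\delta,1/\delta]$. Let
$k_\lambda(x)=|\lambda|k(\lambda x)$. Then
\[
\frac{(k_\lambda*(e_\lambda\varphi))(x)}{e_\lambda(x)}
=\int_\mR k(y)e^{i\lambda(\sigma(x-y/\lambda)-\sigma(x))}
\varphi(x-y/\lambda)\,dy .
\]
By Minkowski's inequality and dominated convergence, the right-hand side tends
in $L^p$ to $\widehat k(\sigma')\varphi=\varphi$. The functions
$k_\lambda*(e_\lambda\varphi)$ are bounded in $L^p$ and have spectrum in
$\lambda\operatorname{supp}\widehat k$. So they tend weakly to zero, and they
are annihilated by $P_\mp$ when $\pm\lambda>0$.
\end{proof}

\begin{lem}\label{le:necessity}
If $N_\beta$ is Fredholm, then conditions {\rm(i)} and {\rm(ii)} of
Theorem~\ref{th:four} hold.
\end{lem}

\begin{proof}
Denote iterates by $\alpha^k$ and $\beta^k$. The shift $\beta$ has no fixed
points in $\mR_+$. So $\mR_+$ is the disjoint union of the iterates
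$\beta^k(F)$, $k\in\mZ$, of a half-open interval $F$. Let $\sigma=\beta^{-k}$
on $\beta^k(F)$. Then $e_\lambda I$ commutes with $U_\beta$. Apply
Lemma~\ref{le:modulation} in $L^p$ and in $L^q$. It shows that
$e_\lambda^{-1}N_\beta e_\lambda I$ converges strongly, together with the
adjoints, to $aI-bU_\beta$ as $\lambda\to+\infty$ and to $cI-dU_\beta$ as
$\lambda\to-\infty$. Hence these two operators are invertible.

The sequence $\alpha^{-k}\circ\beta^k$ stabilizes on compact sets as
$k\to+\infty$. Its limit $h$ is a shift with $h\circ\beta=\alpha\circ h$. It
maps each interval $\alpha^{-k}(J)$, $k\ge0$, onto itself and fixes all other
points. Thus $\log[h(t)/t]$ is bounded, and $g\circ h^{-1}-g$ tends to zero at
$0$ and $\infty$ for each $g\in SO(\mR_+)$. We have
\[
U_h^{-1}(aI-bU_\beta)U_h=(a\circ h^{-1})I-(b\circ h^{-1})U_\alpha .
\]
By Theorem~\ref{th:KKL}(a), the pair $(a\circ h^{-1},b\circ h^{-1})$ has type
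$0$ or $1$, and hence so does $(a,b)$. The same applies to $(c,d)$. This proves
(i).

Let $t_j$ be a sequence along which a partial limit in (ii) is attained, and
put $(V_j\varphi)(t)=t_j^{-1/p}\varphi(t/t_j)$. By \eqref{eq:dilation}, the
operators $V_j^{-1}N_\beta V_j$ converge strongly, together with the adjoints,
to the operator of the same form with coefficients $a_0,b_0,c_0,d_0$ and shift
$t\mapsto e^{\omega_0}t$. This limit is a Mellin convolution operator whose
symbol is the left-hand side of \eqref{eq:symbol} (see
\cite[Section~4]{KKL11a}). It is invertible, so its continuous symbol has no
zeros.
\end{proof}

\subsection{Proof of Theorem~\ref{th:four}}
By Lemma~\ref{le:necessity} we may assume (i) and (ii). Let $\eps_+$ and
$\eps_-$ be the types of $(a,b)$ and $(c,d)$. Put
\[
\gamma=\beta\circ\alpha^{-1},\qquad D=U_\gamma-I,\qquad
\widehat b=b\circ\beta^{-1},\qquad\widehat d=d\circ\beta^{-1},
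\]
\[
A_+=aI-U_\alpha\widehat bI,\qquad A_-=cI-U_\alpha\widehat dI,\qquad
N_0=A_+P_++A_-P_- .
\]
Since $U_\beta=U_\alpha U_\gamma$, we have
\begin{equation}\label{eq:perturbation}
N_\beta=N_0-U_\alpha D(\widehat bP_++\widehat dP_-).
\end{equation}

The operator $N_0$ is obtained from $N_\alpha$ by composing $b$ and $d$ with the
homeomorphism $\beta^{-1}\circ\alpha$, which is the identity outside $J$. Such
a change affects neither the types nor condition (ii). Join this homeomorphism
to the identity by a segment. By Theorem~\ref{th:KKL}(b) we obtain a
norm-continuous path of Fredholm operators. So $N_0$ is Fredholm and
$\Ind N_0=\Ind N_\alpha$. Let $R$ be a regularizer of $N_0$.

Choose a continuous function $\chi$ that equals $1$ on $\alpha(J)$ and is
supported in a compact interval disjoint from its own image under $\alpha$.
Then $D=\chi D\chi I$, and $\chi U_\alpha^k\chi I=0$ for $k\ne0$. By
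\eqref{eq:perturbation},
\[
RN_\beta\simeq I-XY,\qquad X:=RU_\alpha\chi I,\qquad
Y:=D\chi(\widehat bP_++\widehat dP_-).
\]
The operators $I-XY$ and $I-YX$ are Fredholm simultaneously, and then have the
same index.

By Theorem~\ref{th:KKL}(a) and (c), the operators $A_\pm$ are invertible, their
inverses commute with $S$ modulo compact operators, and
$N_0(A_+^{-1}P_++A_-^{-1}P_-)U_\alpha\chi I\simeq U_\alpha\chi I$. Hence
$X\simeq(A_+^{-1}P_++A_-^{-1}P_-)U_\alpha\chi I$. Using
Theorem~\ref{th:KKL}(c) again, we get
\[
YX\simeq D\big(\chi\widehat bA_+^{-1}U_\alpha\chi P_+
+\chi\widehat dA_-^{-1}U_\alpha\chi P_-\big).
\]
Now insert the series of Theorem~\ref{th:KKL}(a). If $\eps_+=0$, then
$\widehat bA_+^{-1}U_\alpha$ contains only positive powers of $U_\alpha$. If
$\eps_+=1$, then it equals $-I$ plus terms with negative powers. So
$\chi\widehat bA_+^{-1}U_\alpha\chi I=-\eps_+\chi^2I$, and likewise for $A_-$.
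Therefore
\[
I-YX\simeq I+(U_\gamma-I)(\eps_+P_++\eps_-P_-).
\]

If $\eps_+=\eps_-$, the right-hand side is $I$ or $U_\gamma$, and is invertible.
Otherwise it is $U_\gamma P_++P_-$ or $P_++U_\gamma P_-$. By
Corollary~\ref{co:line}, it is then invertible if $\gamma$ is a Carleson shift,
and is not Fredholm if $\gamma$ is not. Thus $N_\beta$ is Fredholm exactly when
(iii) holds, and in that case $\Ind N_\beta=\Ind N_0=\Ind N_\alpha$. \qed

\end{document}
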